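\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Binding of Focusing Fermions in a Constant Magnetic Field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $N$ fermions in $\R^d$, $d\geq 2$, with an attractive local
self-interaction $-\frac gp\int\rho^p$, subject to a constant magnetic field.
For every $N$, every non-zero field and every subcritical power $p$ we prove
that each splitting of the system costs energy and that the energy has a
minimizer. This is the assertion that Gontier, Lewin and Nazar conjectured for
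zero field. In a magnetic field it extends to the critical power $p=1+2/d$ at
all couplings below the collapse threshold, and in particular to the cubic
equation in the plane. The proof averages the interaction of two clusters over
their relative position with an exponential weight, and it needs no asymptotic
formula for their tails.
\end{abstract}

\section{Introduction}

Fermions with a short-range attraction are often described by a nonlinear
Schr\"odinger energy for $N$ orthonormal functions. The attraction favours a
single cluster and the Pauli principle works against it. For two distant
clusters both effects come from the overlap of their tails, so that it is
delicate to decide which one prevails. Gontier, Lewin and Nazar conjectured
that, without external fields, the particles bind for every $N$ and every
subcritical power $p<2$ of the nonlinearity \cite{GLN}. They proved this for
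small $p$, and for general $p$ along an unspecified sequence of particle
numbers. Here we prove the assertion of their conjecture, with no restriction
on $N$ or on the subcritical power, for particles in a constant magnetic field
of any non-zero strength. The field-free conjecture itself is not settled by
our argument.

Let $d\geq2$, let $q\geq1$ be the number of spin states, and let
$A:\R^d\to\R^d$ be a linear vector potential with field
$B=(\partial_jA_k-\partial_kA_j)\neq0$. On $L^2(\R^d;\C^q)$ we set
\[
  D:=-i\nabla+A(x),\qquad \Sigma:=\inf\sigma(D^2),\qquad H_0:=D^2-\Sigma\geq0,
\]
and we write $\cQ:=\{f\in L^2: Df\in L^2\}$ for the form domain of $H_0$. The
energy of a finite family $u=(u_1,\dots,u_N)$ in $\cQ$ is
\begin{equation}\label{energy}
  \cE(u):=\sum_{j=1}^N\langle u_j,H_0u_j\rangle-\frac gp\int\rho_u^p,
  \qquad \rho_u:=\sum_{j=1}^N|u_j|^2,
\end{equation}
where $g>0$ and $p>1$. The ground state energy of $N$ fermions is
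\begin{equation}\label{EN}
  E_N:=\inf\big\{\cE(u): u\in\cQ^N,\ \langle u_i,u_j\rangle=\delta_{ij}\big\},
  \qquad E_0:=0 .
\end{equation}
The subtraction of $\Sigma$ shifts $E_N$ by $N\Sigma$ and has no influence on
binding.

Stability limits the admissible powers to $p\leq1+2/d$. At the critical power
$p=1+2/d$ it also limits the coupling, the threshold being
\begin{equation}\label{gN}
  g_N:=p\,\inf_f\frac{\sum_{j=1}^N\|\nabla f_j\|^2}{\int\rho_f^p}.
\end{equation}
This infimum is taken over the non-zero families $f\in H^1(\R^d;\C^q)^N$ whose
Gram matrix $(\langle f_i,f_j\rangle)$ is at most $1$. The numbers $g_N$ are
non-increasing in $N$, and $\inf_Ng_N>0$ by the Lieb--Thirring inequality
\cite{LT75}. Our standing assumption is that
\begin{equation}\label{stable}
  1<p<1+\tfrac2d\ \text{ and }\ g>0,
  \qquad\text{or}\qquad
  p=1+\tfrac2d\ \text{ and }\ 0<g<g_N .
\end{equation}
Then $E_1,\dots,E_N$ are finite and $E_N\leq E_k+E_{N-k}$, see
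Lemma~\ref{basic}. The particles are said to bind if
\begin{equation}\label{binding}
  E_N<E_k+E_{N-k}\qquad\text{for } k=1,\dots,N-1 .
\end{equation}

\begin{theorem}\label{main1}
Let $d\geq2$, $q\geq1$ and $N\geq1$. Suppose that $A$ is linear, that $B\neq0$,
and that \eqref{stable} holds. Then:
\begin{itemize}
\item[(a)] the binding inequalities \eqref{binding} hold;
\item[(b)] the infimum \eqref{EN} is attained, and every minimizing sequence
has a subsequence that converges in $\cQ^N$ after magnetic translations.
\end{itemize}
\end{theorem}

The restriction on $g$ is sharp up to the single value $g=g_N$, which we do not
treat: for $p=1+2/d$ and $g>g_N$ one has $E_N=-\infty$. At the critical power
the bound states owe their existence to the field, because for $B=0$ and
$g<g_N$ the infimum is zero and is not attained. The case $d=p=2$ lies outside
the range $p<2$ of the field-free conjecture, and it is in contrast with the
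cubic equation on the line, for which two or more spinless fermions never bind
\cite{FGL}. In the plane, $D^2$ is also the Hamiltonian of a harmonic trap
rotating at the critical speed.

Our second theorem describes the minimizers. We write $x=(x_\perp,x_\parallel)$,
where $x_\parallel$ is the component of $x$ in the kernel of $B$.

\begin{theorem}\label{main2}
Under the assumptions of Theorem~\ref{main1}, let $u$ be a minimizer with
density $\rho$. After a change of orthonormal basis in its span,
\begin{equation}\label{EL}
  (H_0-g\rho^{p-1})u_j=\mu_ju_j,\qquad
  \mu_1\leq\dots\leq\mu_N\leq E_N-E_{N-1}<0,
\end{equation}
and the $\mu_j$ are the $N$ lowest eigenvalues of $H_0-g\rho^{p-1}$. The density
is bounded and does not vanish identically on any non-empty open set. For all
$\lambda\geq0$ and $0\leq\kappa<|\mu_N|^{1/2}$,
\begin{equation}\label{decay}
  e^{\lambda|x_\perp|+\kappa|x_\parallel|}\,u_j\in L^2 .
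\end{equation}
\end{theorem}

For $N=1$, the study of magnetic ground states goes back to Esteban and Lions
\cite{EL}; see Dinh \cite{Di1,Di2} for recent results that include the critical
power. We know of no earlier result on \eqref{EN} with $B\neq0$ and $N\geq2$
spinless fermions.

The closest work is \cite{GLN}, where $B=0$ and $q=1$. There two minimizers with
highest eigenvalues $\mu$ and $\mu'$, $|\mu|\leq|\mu'|$, are placed far apart,
and the attraction is shown to exceed the cost of orthogonalization if
$p<1+\sqrt{|\mu|/|\mu'|}$. Since the eigenvalues are not known, this gives
binding for all $N$ only below an exponent $p_c(d)$, with the numerical bounds
$p_c(2)>1.530$ and $p_c(3)>1.444$. For larger $p$ it gives binding for
infinitely many $N$, among them $N=2$. The critical power is studied in
\cite{FGL}, and the one-dimensional problem with $p$ close to $2$ in
\cite{CGLW1,CGLW2}. We use the trial state of \cite{GLN}. That binding implies
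compactness is a principle due to Lions \cite{Li}, which Lewin developed for
nonlinear many-body problems \cite{Le}.

A comparison of decay rates is hard to carry out in a magnetic field.
Eigenfunctions decay faster than any exponential across the field \cite{Er,Na},
but the precise decay depends on the potential, which in our case is unknown and
need not be radial. Even in the linear theory, tunnelling between non-radial
wells can vanish exactly \cite{FSW}. We therefore do not estimate the
interaction at any particular separation. Instead we integrate it over all
separations $a\in\R^d$ with the weight $e^{\lambda a_1}$ and let
$\lambda\to\infty$. Averaging over relative positions or orientations is a
well-known device, see \cite{Lb,LT86}. What makes it effective here is that the
field allows the exponent $\lambda$ to be arbitrarily large.

Section~\ref{prep} reduces Theorem~\ref{main1} to an induction on $N$ and
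explains the main steps. Section~\ref{exist} derives compactness from binding,
and Section~\ref{secdecay} proves Theorem~\ref{main2}. The binding inequality is
proved in Section~\ref{secbind}. The appendix contains the elementary bounds on
$\cE$.

\section{Preliminaries and plan of the proofs}\label{prep}

After an orthogonal change of coordinates and a gauge transformation we may
assume that
\begin{equation}\label{gauge}
  A(x)=(0,b_1x_1,0,b_2x_3,\dots,0,b_rx_{2r-1},0,\dots,0),
\end{equation}
with $r\geq1$ and $b_1,\dots,b_r>0$. Then $\Sigma=b_1+\dots+b_r$ and
$x_\perp=(x_1,\dots,x_{2r})$. The magnetic translations
\begin{equation}\label{trans}
  (T_af)(x):=e^{-iA(a)\cdot x}f(x-a),\qquad a\in\R^d,
\end{equation}
are unitary and commute with the components of $D$. Hence $\cE$ is invariant
when $T_a$ is applied to all members of a family. It is also invariant when the
members are mixed by a constant unitary matrix.

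By the diamagnetic inequality $|\nabla|f||\leq|Df|$ \cite{LL} and the Sobolev
inequality, $\cQ$ embeds into $L^{2p}$. Thus $\cE$ is uniformly continuous on
bounded subsets of $\cQ^N$. Note that \eqref{stable} implies $p\leq2$, with
equality only if $d=2$. Since $g_N$ is non-increasing, \eqref{stable} also holds
for every smaller particle number. Theorem~\ref{main1} therefore follows by
induction from the next theorem.

\begin{theorem}\label{main}
Assume \eqref{stable}.
\begin{itemize}
\item[(a)] For $N=1$, statement (b) of Theorem~\ref{main1} holds.
\item[(b)] If $1\leq k\leq N-1$ and both $E_k$ and $E_{N-k}$ are attained, then
$E_N<E_k+E_{N-k}$.
\item[(c)] If \eqref{binding} holds, then so does statement (b) of
Theorem~\ref{main1}.
\end{itemize}
\end{theorem}

We shall repeatedly bound $\cE$ from above by the energy of a linear operator.
For $0\leq\tau\in L^p(\R^d)$ let
\[
  H_\tau:=H_0-g\tau^{p-1},\qquad
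  \mathcal C(\tau):=g\Big(1-\frac1p\Big)\int\tau^p .
\]
The potential belongs to $L^{p/(p-1)}$ and $p/(p-1)>d/2$, so $H_\tau$ is defined
as a form sum on $\cQ$. The following lemma is the counterpart, for a local
interaction, of the linearization of the polaron functional in \cite{FLST}. As
in \cite{AG}, it also serves to locate the spectrum of the mean-field operator
in terms of energy differences.

\begin{lemma}[Linear majorant]\label{linear}
For every finite family $u$ in $\cQ$ and every $0\leq\tau\in L^p$,
\[
  \cE(u)\leq\sum_j\langle u_j,H_\tau u_j\rangle+\mathcal C(\tau).
\]
Equality holds for $\tau=\rho_u$.
\end{lemma}

\begin{proof}
By convexity, $\rho_u^p\geq\tau^p+p\tau^{p-1}(\rho_u-\tau)$.
\end{proof}

Part (b) of Theorem~\ref{main} is the heart of the matter. Let $\rho$ and
$\sigma$ be the densities of two minimizers, and put
\begin{equation}\label{Z}
  Z_\lambda[\rho]:=\int e^{\lambda x_1}\rho(x)\,dx,\qquad\lambda\in\R .
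\end{equation}
The argument has three steps.

\medskip\noindent
\textbf{Step 1} is Theorem~\ref{main2}. It shows that $Z_\lambda[\rho]$ is finite
for all $\lambda$ and grows faster than any exponential in $|\lambda|$. This is
the step that fails for $B=0$, where $Z_\lambda[\rho]$ is infinite for large
$|\lambda|$.

\medskip\noindent
\textbf{Step 2} assumes that the two clusters do not bind. Then, at every
relative position $a$, their attraction $I(a)$ is bounded by the cost of
orthogonalization.

\medskip\noindent
\textbf{Step 3} integrates this bound against $e^{\lambda a_1}$. The attraction
contributes at least a constant times $Z_\lambda[\rho]Z_{-\lambda}[\sigma]$. We
show that the cost is of smaller order as $\lambda\to\infty$, up to a part that
can be absorbed by the attraction. For $p<2$ the reason is that the remaining
cost arises near the centres of the clusters. For $p=2$ the reason is that the
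two exponentially weighted clusters have opposite kinetic momenta.

\section{Absence of vanishing and existence of a minimizer}\label{exist}

In this section we prove parts (a) and (c) of Theorem~\ref{main}. A weak limit
of orthonormal families may have fractional occupation numbers. As in
\cite{GLN}, these are excluded by concavity.

\begin{lemma}[Fractional occupation]\label{frac}
Let $f_1,\dots,f_n\in\cQ$ be orthonormal and let
$\theta_1,\dots,\theta_n\in[0,1]$. Let $\xi_1,\dots,\xi_n$ be independent random
variables with values in $\{0,1\}$ and $\Ex\xi_j=\theta_j$, and put
$\nu=\sum_j\xi_j$. Then
\[
  \cE\big(\sqrt{\theta_1}f_1,\dots,\sqrt{\theta_n}f_n\big)\geq\Ex[E_\nu].
\]
The inequality is strict if some $\theta_j$ lies in $(0,1)$.
\end{lemma}

\begin{proof}
Let $\rho_\xi=\sum_j\xi_j|f_j|^2$. The left side equals
\[
  \Ex\big[\cE(\xi_1f_1,\dots,\xi_nf_n)\big]
  +\frac gp\int\Big(\Ex[\rho_\xi^p]-(\Ex\rho_\xi)^p\Big).
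\]
The first term is at least $\Ex[E_\nu]$, and the second is non-negative by
Jensen's inequality. If the second term vanishes, then $\rho_\xi$ is the same
function for all outcomes of positive probability. In that case
$\nu=\int\rho_\xi$ is deterministic, which means that all $\theta_j$ are $0$ or
$1$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{main} (a), (c)}]
For $N=1$ the condition \eqref{binding} is empty, so both parts can be treated
together. Let $(u^n)$ be a minimizing sequence with densities $\rho_n$. By
Lemma~\ref{basic} it is bounded in $\cQ^N$, and $E_N\leq NE_1<0$. Since
$H_0\geq0$, it follows that $\liminf\int\rho_n^p>0$.

The functions $|u_j^n|$ are bounded in $H^1$. By Lions' lemma
\cite[Lemma I.1]{Li}, a bounded sequence in $H^1$ whose $L^2$-norms on unit balls
tend to zero uniformly converges to zero in $L^{2p}$. Hence, along a
subsequence, there are points $y_n$ with $\int_{B(y_n,1)}\rho_n\geq c>0$. We
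apply $T_{-y_n}$ and pass to a further subsequence. Then $u^n\to u$ weakly in
$\cQ^N$, in $L^2_{\rm loc}$ and almost everywhere, and $u\neq0$.

Put $r^n=u^n-u$. Weak convergence and the Brezis--Lieb lemma \cite{BL} give
\begin{equation}\label{split}
  \cE(u^n)=\cE(u)+\cE(r^n)+o(1),\qquad
  \langle r^n_i,r^n_j\rangle\to\delta_{ij}-\langle u_i,u_j\rangle .
\end{equation}
After mixing all families by one unitary matrix we may assume that
$\langle u_i,u_j\rangle=\theta_j\delta_{ij}$, and then $\theta_j\in[0,1]$ by
\eqref{split}. Let $\xi_j$ and $\nu$ be as in Lemma~\ref{frac}. That lemma,
applied to the normalized non-zero $u_j$, gives
\begin{equation}\label{near}
  \cE(u)\geq\Ex[E_\nu],
\end{equation}
with strict inequality unless all $\theta_j\in\{0,1\}$.

If $\theta_j=1$, then $r_j^n\to0$ in $L^2$ and, by interpolation, in $L^{2p}$.
Deleting these members from $r^n$ therefore raises the energy by at most $o(1)$.
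The Gram matrix of the other members converges to an invertible diagonal matrix.
The Gram--Schmidt procedure thus yields orthonormal functions $h_j^n$ with
$\|r_j^n-\sqrt{1-\theta_j}\,h^n_j\|_\cQ\to0$. Lemma~\ref{frac}, with the
variables $1-\xi_j$, now shows that
\begin{equation}\label{far}
  \liminf_{n\to\infty}\cE(r^n)\geq\Ex[E_{N-\nu}].
\end{equation}
From \eqref{split}--\eqref{far} and subadditivity we obtain
\[
  E_N\geq\Ex\big[E_\nu+E_{N-\nu}\big]\geq E_N .
\]
So \eqref{near} is an equality, $\nu$ is deterministic, and
$E_N=E_\nu+E_{N-\nu}$. We have $\nu\geq1$ because $u\neq0$, and \eqref{binding}
forces $\nu=N$.

Thus $u$ is orthonormal and $r^n\to0$ in $L^2\cap L^{2p}$. As $\cE(u)\geq E_N$,
\eqref{split} implies that $\langle r_j^n,H_0r_j^n\rangle\to0$ for all $j$. Hence
$u^n\to u$ in $\cQ^N$, and $u$ is a minimizer.
\end{proof}

\section{The equation and decay across the field}\label{secdecay}

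The proof of Theorem~\ref{main2} given here uses only \eqref{stable} and the
minimality of $u$. We may therefore apply that theorem in the proof of binding.

\begin{lemma}[Resolvent bound]\label{green}
For each $\mu<0$ there is a function $G\geq0$ on $\R^d$ with the following
properties.
\begin{itemize}
\item[(i)] $G\in L^s$ whenever $0\leq1-1/s<2/d$.
\item[(ii)] $\int G(x)\,e^{\lambda|x_\perp|+\kappa|x_\parallel|}dx<\infty$ for all
$\lambda\geq0$ and $0\leq\kappa<|\mu|^{1/2}$.
\item[(iii)] $|(H_0-\mu')^{-1}f|\leq G*|f|$ for all $\mu'\leq\mu$ and
$f\in L^{2p/(2p-1)}$.
\end{itemize}
\end{lemma}

\begin{proof}
By Mehler's formula \cite{AHS}, the integral kernel of $e^{-tH_0}$ has modulus
$K_t(x-y)$, where
\[
  K_t(x)=\frac{e^{-|x_\parallel|^2/4t}}{(4\pi t)^{(d-2r)/2}}
  \prod_{l=1}^r\frac{b_le^{b_lt}}{4\pi\sinh(b_lt)}
  \exp\Big(-\frac{b_l}4\coth(b_lt)\,(x_{2l-1}^2+x_{2l}^2)\Big).
\]
This is a centred Gaussian of total mass
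$\prod_le^{b_lt}/\cosh(b_lt)\leq2^r$. Its variances are $2t$ in the directions
of $x_\parallel$, and $2\tanh(b_lt)/b_l\leq2/b_l$ in the directions of
$x_\perp$. Let $G:=\int_0^\infty e^{\mu t}K_t\,dt$.

All variances are at least $c\min(t,1)$. Hence
$\|K_t\|_s\leq C\min(t,1)^{-\frac d2(1-1/s)}$, which proves (i).

Choose $\kappa'$ with $\kappa<\kappa'<|\mu|^{1/2}$. The function
$e^{\kappa|x_\parallel|}$ is bounded by a finite sum of exponentials
$e^{\kappa'e\cdot x_\parallel}$ with $|e|=1$, and the variances in $x_\perp$ are
bounded in $t$. Therefore
$\int K_t\,e^{\lambda|x_\perp|+\kappa|x_\parallel|}\leq Ce^{\kappa'^2t}$, which
proves (ii).

For $f\in L^2$, (iii) follows from
$(H_0-\mu')^{-1}=\int_0^\infty e^{\mu't}e^{-tH_0}dt$. Both sides of (iii) are
continuous from $L^{2p/(2p-1)}$ to $L^{2p}$. For the left side this follows from
$\cQ\subset L^{2p}$ and duality. For the right side it follows from Young's
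inequality and (i) with $s=p$. So (iii) extends by density.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{main2}}]
\emph{The equation.} By Lemma~\ref{linear} with $\tau=\rho$, the family $u$
minimizes $\sum_j\langle v_j,H_\rho v_j\rangle$ among all orthonormal families
$v\in\cQ^N$. Varying $u_j$ in directions orthogonal to the span of $u$ shows
that this span is invariant under $H_\rho$. We choose in it a basis of
eigenvectors, with eigenvalues $\mu_1\leq\dots\leq\mu_N$. Replacing $u_N$ by a
unit vector orthogonal to the span shows that $H_\rho\geq\mu_N$ on the orthogonal
complement. Lemma~\ref{linear}, applied to $(u_1,\dots,u_{N-1})$ and
$\tau=\rho$, gives
\[
  E_{N-1}\leq\sum_{j<N}\mu_j+\mathcal C(\rho)=E_N-\mu_N .
\]
Since $E_N-E_{N-1}\leq E_1<0$ by Lemma~\ref{basic}, this proves \eqref{EL}.

\emph{Boundedness.} Let $\phi=\sqrt\rho$ and let $G$ be given by
Lemma~\ref{green} with $\mu=\mu_N$. From
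$u_j=g(H_0-\mu_j)^{-1}\rho^{p-1}u_j$ and Minkowski's inequality we get
\begin{equation}\label{inteq}
  \phi\leq g\,G*\phi^{2p-1}.
\end{equation}
We know that $\phi\in L^2\cap L^{2p}$. Suppose that $\phi\in L^m$ with
$2p\leq m<\infty$. By \eqref{inteq} and Young's inequality, $\phi\in L^{m'}$ for
every $m'\in[m,\infty]$ with $1/m'>(2p-1)/m-2/d$. Now
\[
  \frac{2p-1}{m}-\frac2d\leq\frac1m-\Big(\frac2d-\frac{p-1}p\Big),
\]
and the last bracket is positive. So finitely many steps give
$\phi\in L^\infty$. The right side of \eqref{inteq} is then a convolution of
functions in $L^s$ and $L^{s/(s-1)}$, for some $s>1$ close to $1$. Hence
$\phi(x)\to0$ as $|x|\to\infty$.

\emph{Decay.} Let $\omega(x)=\lambda|x_\perp|+\kappa|x_\parallel|$ and
$w_n=\exp\min(\omega,n)$. Then $w_n(x)\leq e^{\omega(x-y)}w_n(y)$, and
\eqref{inteq} implies
\[
  \|w_n\phi\|\leq g\|Ge^\omega\|_1\,\|\phi^{2p-2}w_n\phi\| .
\]
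Outside a large ball we have $g\|Ge^\omega\|_1\phi^{2p-2}\leq1/2$. Therefore
$\|w_n\phi\|\leq\frac12\|w_n\phi\|+C$, with $C$ independent of $n$. Letting
$n\to\infty$ proves \eqref{decay}.

\emph{Unique continuation.} Since $\rho$ is bounded and $A$ is smooth, each spin
component $f$ of $u_1$ lies in $H^2_{\rm loc}$ and satisfies
$|\Delta f|\leq C(|f|+|\nabla f|)$ on every compact set, with $C$ depending on
the set. A function with this property that vanishes on a non-empty open set
vanishes everywhere \cite{Ar}. As $u_1\neq0$, the density cannot vanish on such
a set.
\end{proof}

\section{Proof of the binding inequality}\label{secbind}

We now prove part (b) of Theorem~\ref{main}. Let $u=(u_1,\dots,u_k)$ and
$v=(v_1,\dots,v_{N-k})$ be minimizers for $E_k$ and $E_{N-k}$, with densities
$\rho$ and $\sigma$. We choose the bases as in Theorem~\ref{main2}, so that
$H_\rho u_i=\mu_iu_i$ and $H_\sigma v_j=\mu_j'v_j$. We assume that
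\begin{equation}\label{nobind}
  E_N\geq E_k+E_{N-k}
\end{equation}
and derive a contradiction. Constants $c,C>0$ may depend on $u$, $v$ and the
parameters of the model. They never depend on $a$ or $\lambda$.

For $a\in\R^d$ let $\sigma_a=\sigma(\cdot-a)$ and
$W_a=(\rho+\sigma_a)^{p-1}-\sigma_a^{p-1}$. The attraction between the clusters
is
\[
  I(a):=\frac gp\int\big[(\rho+\sigma_a)^p-\rho^p-\sigma_a^p\big]\geq0 .
\]
Their overlap is measured by the non-negative numbers $S(a)$ and $F(a)$ given by
\[
  S(a)^2:=\sum_{i,j}|\langle u_i,T_av_j\rangle|^2,\qquad
  F(a)^2:=\sum_{i,j}|\langle u_i,W_aT_av_j\rangle|^2 .
\]

\begin{lemma}[Cost of orthogonalization]\label{cost}
If \eqref{nobind} holds, then
\begin{equation}\label{key}
  I(a)\leq C\,S(a)\big(S(a)+F(a)\big)\qquad\text{for all }a\in\R^d .
\end{equation}
\end{lemma}

\begin{proof}
Since $I$ is bounded, we only need to consider those $a$ for which
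$S(a)\leq1/2$. Let $w=(u_1,\dots,u_k,T_av_1,\dots,T_av_{N-k})$ and
$\tau=\rho+\sigma_a$. Define the $N\times N$ matrices
\[
  \Gamma_{lm}=\langle w_l,w_m\rangle,\qquad h_{lm}=\langle w_l,H_\tau w_m\rangle .
\]
Then $\Gamma=1+X$, where $X$ has vanishing diagonal blocks and
$\|X\|\leq S(a)\leq1/2$. The family $w\Gamma^{-1/2}$ is orthonormal, so
Lemma~\ref{linear} gives
\begin{equation}\label{trial}
  E_N\leq\tr(\Gamma^{-1}h)+\mathcal C(\tau)
  =\tr h+\mathcal C(\tau)-\tr(Xh)+\tr(X^2\Gamma^{-1}h).
\end{equation}
Because $\rho_w=\tau$, we have
\[
  \tr h+\mathcal C(\tau)=\cE(w)=E_k+E_{N-k}-I(a).
\]
The matrix $h$ is bounded uniformly in $a$, so the last term of \eqref{trial} is
at most $CS(a)^2$. Only the off-diagonal blocks of $h$ enter $\tr(Xh)$. By the
equation for $v_j$, their entries are
\[
  \langle u_i,H_\tau T_av_j\rangle
  =\mu_j'\langle u_i,T_av_j\rangle-g\langle u_i,W_aT_av_j\rangle
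\]
and the complex conjugates of these. Hence
$|\tr(Xh)|\leq CS(a)(S(a)+F(a))$. Inserting these bounds and \eqref{nobind} into
\eqref{trial} proves \eqref{key}.
\end{proof}

Next we bound the attraction from below. For $1<p\leq2$ the function
$t\mapsto(1+t)^p-1-t^p$ is concave on $[0,1]$ and vanishes at $0$. It is
therefore at least $(2^p-2)t$. Since $\rho$ and $\sigma$ are bounded and
$p\leq2$, we get
\begin{equation}\label{Ilow}
  I(a)\geq c\int\min(\rho,\sigma_a)\max(\rho,\sigma_a)^{p-1}
  \geq c'\int\rho\,\sigma_a .
\end{equation}
We multiply by $e^{\lambda a_1}=e^{\lambda x_1}e^{-\lambda(x_1-a_1)}$ and
integrate over $a$. This yields
\begin{equation}\label{gain}
  \int e^{\lambda a_1}I(a)\,da\geq c\,Z_\lambda[\rho]\,Z_{-\lambda}[\sigma].
\end{equation}
By \eqref{decay}, both factors on the right are finite for every $\lambda$. It
remains to show that \eqref{key} and \eqref{gain} are incompatible for large
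$\lambda$.

\medskip\noindent
\emph{The case $p<2$.} Put $\Omega(a)=\int\sqrt{\rho\sigma_a}$. By Minkowski's
inequality $S\leq\Omega$, and $F\leq C\Omega$ because $W_a$ is bounded uniformly
in $a$. So \eqref{key} implies
\begin{equation}\label{IOmega}
  I(a)\leq C\,\Omega(a)^2 .
\end{equation}
By \eqref{decay} and H\"older's inequality, $\rho^{2-p}$ and $\sigma^{2-p}$ are
integrable. Consequently
\[
  \eps(R):=\int_{|x|\geq R}\big(\rho^{2-p}+\sigma^{2-p}\big)\to0
  \qquad(R\to\infty).
\]
We cover $\R^d$ by $B(0,R)$, $B(a,R)$ and the complement of these two balls, and
we apply the Cauchy--Schwarz inequality on each piece. On the complement we
write
\[
  \rho\,\sigma_a=\big[\min(\rho,\sigma_a)\max(\rho,\sigma_a)^{p-1}\big]\cdot
  \max(\rho,\sigma_a)^{2-p}
\]
and use the first inequality in \eqref{Ilow}. The result is
\[
  \Omega(a)^2\leq3N\int_{B(0,R)}\sigma_a+3N\int_{B(a,R)}\rho+C\eps(R)\,I(a),
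\]
with $C$ independent of $R$. We fix $R$ so large that the last term can be
absorbed by the left side of \eqref{IOmega}. Then, for all $a$,
\begin{equation}\label{core}
  I(a)\leq C\int_{B(0,R)}\sigma_a+C\int_{B(a,R)}\rho .
\end{equation}
Let $\lambda>0$. Integrating \eqref{core} against $e^{\lambda a_1}$ and using
\eqref{gain}, we find that
\[
  c\,Z_\lambda[\rho]\,Z_{-\lambda}[\sigma]
  \leq Ce^{\lambda R}\big(Z_{-\lambda}[\sigma]+Z_\lambda[\rho]\big).
\]
On the other hand,
\[
  Z_\lambda[\rho]\geq e^{\lambda(R+1)}\int_{x_1>R+1}\rho,\qquad
  Z_{-\lambda}[\sigma]\geq e^{\lambda(R+1)}\int_{x_1<-R-1}\sigma,
\]
and both integrals are positive by Theorem~\ref{main2}. Dividing by
$Z_\lambda[\rho]Z_{-\lambda}[\sigma]$ gives $c\leq Ce^{-\lambda}$ for all
$\lambda>0$. This is the desired contradiction.

\medskip\noindent
\emph{The case $p=2$.} Now $d=2$, and we write $b=b_1$, so that
$D_1=-i\partial_1$, $D_2=-i\partial_2+bx_1$ and $\Sigma=b$. The bound
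\eqref{IOmega} is too crude in this case, and we have to use the oscillation of
the integrands in $S(a)$. We need two lemmas. The first is a form of Moyal's
identity, see \cite{Fo}. The second is a Carleman-type estimate.

\begin{lemma}\label{moyal}
For all $f,h\in L^2(\R^2;\C^q)$,
\[
  \int_{\R^2}|\langle f,T_ah\rangle|^2\,da\leq\frac{2\pi}b\|f\|^2\|h\|^2 .
\]
\end{lemma}

\begin{proof}
Let $\hat f(x_1,\eta)$ be the unitary Fourier transform of $f$ in $x_2$, and let
$\tilde f(y,\eta)=\hat f(y-\eta/b,\eta)$. The map $f\mapsto\tilde f$ is unitary,
and by \eqref{trans}
\[
  \widetilde{T_ah}(y,\eta)=e^{-i(\eta+ba_1)a_2}\,\tilde h(y,\eta+ba_1).
\]
With
$J(\eta,\zeta)=\int\overline{\tilde f(y,\eta)}\cdot\tilde h(y,\zeta)\,dy$ it
follows that
\[
  |\langle f,T_ah\rangle|=\Big|\int e^{-i\eta a_2}J(\eta,\eta+ba_1)\,d\eta\Big| .
\]
By Plancherel's theorem in $a_2$, the integral in the lemma equals
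$\frac{2\pi}b\iint|J|^2$. The Cauchy--Schwarz inequality gives
$\iint|J|^2\leq\|f\|^2\|h\|^2$.
\end{proof}

\begin{lemma}[Momentum of a weighted eigenfunction]\label{momentum}
Let $d=2$ and $V\in L^\infty$. Suppose that $f\in\cQ$ solves $H_0f=Vf$ and that
$f^s:=e^{sx_1}f\in L^2$ for all $s\in\R$. Then $f^s\in\cQ$ and
\[
  \|(D_2-s)f^s\|^2\leq\Big(b+\frac{\|V\|_\infty^2}{2b}\Big)\|f^s\|^2
  \qquad\text{for all }s\in\R .
\]
\end{lemma}

\begin{proof}
Let $\Pi=D_1-iD_2$. Since $[D_1,D_2]=-ib$, we have $H_0=\Pi^*\Pi$ and
$[\Pi,\Pi^*]=2b$. Conjugation with $e^{sx_1}$ replaces $D_1$ by $D_1+is$, and it
turns $H_0$ into
\[
  L_s:=(\Pi^*+is)(\Pi+is)=H_0+2isD_1-s^2 .
\]
Let $\psi\in C_0^\infty$ and $\Phi=(\Pi+is)\psi=(D_1-i(D_2-s))\psi$. The
commutation relations give
\begin{align*}
  \|L_s\psi\|^2&=\|(\Pi-is)\Phi\|^2+2b\|\Phi\|^2,\\
  \|\Phi\|^2&=\|D_1\psi\|^2+\|(D_2-s)\psi\|^2-b\|\psi\|^2 .
\end{align*}
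Hence
\begin{equation}\label{carleman}
  \|(D_2-s)\psi\|^2\leq b\|\psi\|^2+\frac1{2b}\|L_s\psi\|^2 .
\end{equation}
As $H_0$ is essentially self-adjoint on $C_0^\infty$, this inequality extends to
all $\psi$ in the domain of $H_0$.

It remains to check that $f^s$ is in this domain. We test the equation for $f$
with $w^2f$, where $w=\exp\min(|sx_1|,n)$. This gives
\[
  \|wDf\|^2\leq(b+\|V\|_\infty)\|wf\|^2+2|s|\,\|wDf\|\,\|wf\| .
\]
Letting $n\to\infty$ shows that $e^{sx_1}Df\in L^2$, so $f^s\in\cQ$. In the sense
of distributions $L_sf^s=Vf^s$, and therefore $H_0f^s\in L^2$. Now apply
\eqref{carleman} to $\psi=f^s$.
\end{proof}

Let $\lambda=2s>0$, and set $U_i=e^{sx_1}u_i$ and $Y_j=e^{-sx_1}v_j$. Then
\[
  \sum_i\|U_i\|^2=Z_\lambda[\rho],\qquad
  \sum_j\|Y_j\|^2=Z_{-\lambda}[\sigma].
\]
For $p=2$ we have $W_a=\rho$, which does not depend on $a$. By \eqref{trans},
\[
  e^{sa_1}\langle u_i,T_av_j\rangle=\langle U_i,T_aY_j\rangle,\qquad
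  e^{sa_1}\langle u_i,W_aT_av_j\rangle=\langle\rho\,U_i,T_aY_j\rangle .
\]
The second identity and Lemma~\ref{moyal} imply that
\begin{equation}\label{Fbound}
  \int e^{\lambda a_1}F(a)^2\,da\leq C\,Z_\lambda[\rho]\,Z_{-\lambda}[\sigma].
\end{equation}
For $S$ we gain a power of $\lambda$. The operator $D_2$ is symmetric and
commutes with $T_a$, so
\[
  \lambda\,\langle U_i,T_aY_j\rangle
  =\langle U_i,T_a(D_2+s)Y_j\rangle-\langle(D_2-s)U_i,T_aY_j\rangle .
\]
By Theorem~\ref{main2}, Lemma~\ref{momentum} applies to $u_i$ with
$V=\mu_i+g\rho$ and to $v_j$ with $V=\mu_j'+g\sigma$. It gives
$\|(D_2-s)U_i\|\leq C\|U_i\|$ and $\|(D_2+s)Y_j\|\leq C\|Y_j\|$, uniformly in
$s$. Using Lemma~\ref{moyal} again, we obtain
\begin{equation}\label{Sbound}
  \int e^{\lambda a_1}S(a)^2\,da
  \leq C\lambda^{-2}\,Z_\lambda[\rho]\,Z_{-\lambda}[\sigma].
\end{equation}
Finally we integrate \eqref{key} against $e^{\lambda a_1}$. From \eqref{gain},
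\eqref{Fbound}, \eqref{Sbound} and the Cauchy--Schwarz inequality we get
\[
  c\,Z_\lambda[\rho]\,Z_{-\lambda}[\sigma]
  \leq C\big(\lambda^{-2}+\lambda^{-1}\big)Z_\lambda[\rho]\,Z_{-\lambda}[\sigma].
\]
This is impossible for large $\lambda$.

\medskip
In both cases \eqref{nobind} is false. This proves Theorem~\ref{main} (b) and
completes the proof of Theorem~\ref{main1}. \qed

\appendix
\section{Elementary bounds on $\cE$}

\begin{lemma}\label{basic}
Let $1<p\leq1+2/d$ and $g>0$.
\begin{itemize}
\item[(a)] If \eqref{stable} holds, then $E_N>-\infty$ and minimizing sequences
are bounded in $\cQ^N$.
\item[(b)] $E_N\leq E_k+E_{N-k}$ for $0\leq k\leq N$.
\item[(c)] $E_1<0$.
\item[(d)] If $p=1+2/d$ and $g>g_N$, then $E_N=-\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $u$ be orthonormal and let $\mathcal T=\sum_j\|Du_j\|^2$. The diamagnetic
and Gagliardo--Nirenberg inequalities give
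$\int\rho_u^p\leq C_N\mathcal T^{d(p-1)/2}$. This proves the claim for $p<1+2/d$.

Let $p=1+2/d$ and $0<\eps<1$. Choose a non-zero $\chi\in C_0^\infty(\R^d;[0,1])$
with $\int\chi^{2p}\geq(1-\eps)\int\chi^2$. For $y\in\R^d$ the family
$f_j=\chi T_{-y}u_j$ has Gram matrix at most $1$, and
\[
  -i\nabla f_j=\chi T_{-y}Du_j-(i\nabla\chi+\chi A)\,T_{-y}u_j .
\]
Hence \eqref{gN} implies
\[
  \frac{g_N}p\int\chi^{2p}\rho_u(\cdot+y)^p
  \leq(1+\eps)\sum_j\int\chi^2|Du_j(\cdot+y)|^2
  +C_\eps\int_{\operatorname{supp}\chi}\rho_u(\cdot+y).
\]
Integration over $y$ gives
\[
  (1-\eps)\frac{g_N}p\int\rho_u^p\leq(1+\eps)\mathcal T+C'_\eps N .
\]
Since $g<g_N$, a small $\eps$ yields $\cE(u)\geq c\mathcal T-C$.

(b) By the density of $C_0^\infty$ in $\cQ$ and the Gram--Schmidt procedure,
compactly supported families suffice in \eqref{EN}. A magnetic translation makes
the supports of two such families disjoint, and then their energies add.

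(c) Let $\varphi(x_\perp)$ be a normalized Gaussian in the lowest Landau level,
multiplied by a unit spinor, and let $n=d-2r$. If $n=0$, then
$\cE(\varphi)<0$. If $n>0$, take a normalized $\chi\in C_0^\infty(\R^n)$. The
energy of $\varphi(x_\perp)L^{-n/2}\chi(x_\parallel/L)$ is
$CL^{-2}-cL^{-n(p-1)}$ with $c>0$. This is negative for large $L$, because
$n(p-1)\leq2n/d<2$.

(d) There is a family $f$ in $C_0^\infty$, with Gram matrix at most $1$, such
that $\sum_j\|\nabla f_j\|^2<\frac gp\int\rho_f^p$. After a unitary mixing its
Gram matrix is diagonal. The dilated families $\ell^{d/2}f(\ell x)$ have the same
Gram matrix, and their energies are $-c\ell^2+O(1)$ as $\ell\to\infty$. By
Lemma~\ref{frac}, $E_m=-\infty$ for some $m\leq N$. Now (b) gives $E_N=-\infty$.
\end{proof}

\end{document}
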